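\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\title{Wild Ramification and Restrictions to Embedded Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

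\begin{abstract}
We show that, in any dimension and over any excellent noetherian base, the ranks of a constructible sheaf and its Swan conductors along branches of curves determine its wild ramification. This settles a conjecture of H.~Kato, whose wording needs a correction for certain bases with closed points of different codimensions. For sheaves trivialized by a given covering of a regular scheme of dimension at least two, finitely many branches of embedded curves suffice, and we find their minimal number. The proof determines all the inertia groups which occur along such branches. Over an algebraically closed field, we deduce that the wild ramification of such sheaves of bounded rank can be read off from the rank and the Euler-Poincar\'e characteristic on a single curve.
\end{abstract}

Two constructible \'etale sheaves with the same wild ramification have the same Euler-Poincar\'e characteristic, by Deligne-Illusie \cite{I}. Vidal \cite{V1} proved the analogue for the Swan conductor of the cohomology over a local field, and Saito-Yatagawa \cite{SY} proved the analogue for the characteristic cycle. H.~Kato asked whether the hypothesis of these theorems can be tested on curves:

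\begin{Conj}[Conjecture 0.1 in \cite{K1}]\label{conj}
Let $X$ be separated of finite type over an excellent noetherian scheme $S$ with perfect residue fields at its closed points. Two constructible complexes on $X$ have the same virtual wild ramification over $S$ if and only if they have universally the same conductors over $S$.
\end{Conj}

The two notions are recalled in Definitions \ref{svwr} and \ref{sc}. Kato treated surfaces in \cite[Theorem 3.2]{K1}. Later, following a suggestion of Hu, he treated varieties over a field by means of Temkin's inseparable local uniformization \cite[Section 6]{K2}.

A closely related problem, left open by Kerz-Schmidt \cite{KS}, is whether a covering which is tame on all curves is tame at all valuations. Schmidt \cite{Sch} solved it over a field. H\"ubner-Temkin \cite{HT} recently solved it for bases of finite type over an excellent Dedekind scheme, under mild hypotheses. Their theorem can replace resolution of singularities in the argument of \cite{K1} for such bases. That argument uses curves which are ramified coverings of their images in $X$.

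We treat every excellent noetherian base, with arbitrary residue fields: wild ramification is determined by the ranks and by the Swan conductors along all branches of curves (Theorem \ref{main}). A branch is required to be of dimension one only at the closed point considered. It comes from a curve in the sense of \cite{K1} as soon as $S$ satisfies the following condition.
\begin{itemize}
\item[(E)] An integral closed subscheme of $S$ which has a one-dimensional local ring at some closed point is of dimension one.
\end{itemize}
This holds, for instance, if $S$ is local of any dimension, or of finite type over a field or over $\mathbb Z$.

\begin{Thm}\label{conj holds}
Conjecture \ref{conj} holds for every $S$ satisfying {\rm(E)}, even without the assumption on the residue fields.
\end{Thm}

Neither (E) nor excellence can be omitted (Section \ref{examples}).

We then reduce the supply of curves which is needed. Fix a $G$-torsor over a regular scheme of dimension at least two. For the sheaves which it trivializes, it is enough to test one branch of an {\it embedded} curve for each conjugacy class of nontrivial wild cyclic subgroups of $G$, and no smaller number of branches will do (Theorem \ref{embedded}). For a variety over a local field, embedded branches are just closed points. In the geometric case we deduce that one curve suffices:

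\begin{Thm}\label{one curve}
Let $X$ be a smooth connected variety of dimension $\geq2$ over an algebraically closed field of characteristic $p>0$. Let $W\to X$ be a torsor under a finite group and $r\geq0$ an integer. Then there is an integral closed curve $C\subset X$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item Two smooth complexes trivialized by $W$ have the same virtual wild ramification if and only if they have the same rank and the same Swan conductor at every point of the smooth projective model of $C$.
\item Two smooth sheaves $\cF$ and $\cF'$ of rank $\leq r$ trivialized by $W$ have the same virtual wild ramification if and only if $\rk\cF=\rk\cF'$ and $\chi_c(C,\cF)=\chi_c(C,\cF')$.
\end{enumerate}
\end{Thm}

All these results rest on Theorem \ref{inertia}: the inertia groups along embedded branches are exactly the subgroups of inertia groups of valuations whose tame quotient is cyclic. To prove it, we replace a valuation fixed by a given group first by a regular fixed point, then by a divisor, and finally by a curve. The first step applies de Jong's equivariant alterations to a polynomial approximation of the covering.

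Several ideas are borrowed. The induction on the rank follows a pattern familiar from local uniformization (see \cite{NS}). The use of invariant flags at a regular fixed point comes from the going-down theorem of Koll\'ar-Szab\'o \cite[Appendix]{RY}. The curves $\pi=t^N$ in the last step come from \cite[Lemma 2.4]{KS}, which deals with a group of prime order.

\paragraph{Notations and terminologies}
Except in Example \ref{ex exc}, $S$ is an excellent noetherian scheme and $X$ is separated of finite type over $S$. Compactifications of integral schemes are taken to be integral. We fix finite fields $\Lambda$ and $\Lambda'$ whose characteristics are invertible on $S$. The complexes $\cF$ and $\cF'$ are bounded and constructible, with coefficients in $\Lambda$ and $\Lambda'$ respectively. {\it Smooth} means that the cohomology sheaves are locally constant. A smooth complex on a connected scheme whose cohomology sheaves are trivialized by a torsor under a finite group $G$ gives a virtual representation $M$ of $G$.

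If the order of $H\subset G$ is invertible in the coefficient field, $\Gamma^H(M)$ is the virtual dimension of the fixed part $M^H$. We write $\Gamma^\sigma$ if $H$ is generated by the image of an element $\sigma$.

The maximal ideal and the residue field of a local ring $R$ are $\m_R$ and $\kappa(R)$. The letter $p$ denotes a characteristic exponent; a $p$-group is trivial if $p=1$. A finite group is {\it $p$-by-cyclic} (resp.\ {\it $p$-by-abelian}) if it has a normal $p$-subgroup with cyclic (resp.\ abelian) quotient of order prime to $p$. Discrete valuations have value group $\mathbb Z$.

\section{Preliminaries on valuations and the Swan conductor}

We call a local ring with an action of a group $H$ {\it $H$-inertial} if $H$ acts trivially on its residue field. For a subring of a field on which $H$ acts, this includes being stable under $H$. We use the following standard facts (see \cite[Chapter 5]{EP} and \cite[Chapter VI and Appendix 2]{ZS}).

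\begin{itemize}
\item[(V1)] Let $N/F$ be a normal algebraic extension and $\cO$ a valuation ring of $N$ of residue characteristic exponent $p$. Its inertia group is the largest subgroup of $\Aut(N/F)$ for which $\cO$ is inertial. It surjects onto the inertia group in every normal subextension. If $N/F$ is finite, it is $p$-by-abelian, and it is $p$-by-cyclic if moreover $\cO$ is discrete.
\item[(V2)] Let $A$ be a noetherian local domain, $L$ a finitely generated extension of $K=\Frac A$, and $\cO$ a valuation ring of $L$ dominating $A$. Then
$$\mathrm{rank}\,\cO+\trdeg(\kappa(\cO)/\kappa(A))\leq\dim A+\trdeg(L/K).$$
\end{itemize}

Suppose that $A$ is excellent. A {\it prime divisor} of $L$ over $A$ is a discrete valuation ring of $L$ which dominates $A$ and is essentially of finite type over $A$. The last condition is equivalent to equality in (V2). Indeed, one direction is the dimension formula. For the other, normalize a finitely generated $A$-subalgebra with fraction field $L$ which contains lifts of a residual transcendence basis; the center on it has height one.

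\begin{Lem}\label{lift}
Let a $p$-by-abelian group $H$ act on a regular local ring $R$ of positive dimension. Let $\cU$ be an $H$-inertial valuation ring of $\kappa(R)$ of residue characteristic exponent $p$. Then the ring of the $\m_R$-adic order valuation contains an $H$-inertial valuation ring of $\Frac R$ which induces $\cU$ on $\kappa(R)$.
\end{Lem}

\begin{proof}
Put $k=\kappa(R)$ and $E=\m_R/\m_R^2$. The residue field of the order valuation embeds equivariantly in $\Frac\Sym_kE$. It is therefore enough to extend $\cU$ to an $H$-inertial valuation ring of $\Frac\Sym_kE$.

The translates of a basis of $E$ generate an $H$-stable $\cU$-module $E^+$, which is finitely generated and torsion-free, hence free. The Gauss valuation attached to $E^+$ is $H$-stable. Its residue field is $\Frac\Sym_\kappa\overline E$, where $\kappa=\kappa(\cU)$ and $H$ acts $\kappa$-linearly on $\overline E=E^+\otimes_{\cU}\kappa$.

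It remains to find an $H$-inertial valuation of this field which is trivial on $\kappa$. For this we may replace $\kappa$ by its algebraic closure. Then the simple $\kappa[H]$-modules have dimension one, so $\overline E$ has a basis with $\sigma x_i\in\kappa^\times x_i+\sum_{j>i}\kappa x_j$ for all $\sigma\in H$. Give the $x_i$ increasing real weights which are linearly independent over $\mathbb Q$. The resulting monomial valuation is $H$-stable and has residue field $\kappa$.
\end{proof}

\begin{Lem}\label{weights}
Let $R$ be an excellent regular local ring of dimension $n\geq1$ and residue characteristic exponent $p$. If $R$ is inertial for a $p$-by-cyclic group $H$, then $\Frac R$ has an $H$-inertial prime divisor over $R$.
\end{Lem}

\begin{proof}
The action extends to an inertial action on the strict henselization $R'$. Let $P$ be the Sylow $p$-subgroup of $H$, let $m=[H:P]$, and let $\chi:H\to\kappa(R')^\times$ be a character with kernel $P$. The simple $\kappa(R')[H]$-modules are the powers of $\chi$. Hence there are regular parameters $x_1,\dots,x_n$ of $R'$ and integers $a_i$ with
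$$\sigma x_i\equiv\chi(\sigma)^{a_i}x_i\mod (x_{i+1},\dots,x_n)+\m_{R'}^2.$$
Choose integers $w_i\equiv a_i\bmod m$ with $0<w_1<\dots<w_n<2w_1$. Consider the monomial valuation for which $x_i$ has weight $w_i$. Its graded ring is a polynomial ring in $n$ variables over $\kappa(R')$. The error term above has weight $>w_i$. So $H$ preserves the valuation and acts on the part of degree $j$ by $\chi^j$.

The residue field consists of the homogeneous fractions of degree zero. Thus it has trivial $H$-action and transcendence degree $n-1$. The restriction of the valuation to $\Frac R$ is the required prime divisor.
\end{proof}

The next lemma is a variant of N\'eron's smoothening process.

\begin{Lem}\label{blowup}
Let $\phi:B\to V$ be a local homomorphism from an excellent local domain to a discrete valuation ring, equivariant for a group $H$. Assume that $\kappa(B)=\kappa(V)$, that some $t\in B$ maps to a uniformizer, and that $B_{\ker\phi}$ is regular. Then $\phi$ extends to an equivariant local homomorphism $R\to V$, where $R\subset\Frac B$ is an $H$-stable regular local ring essentially of finite type over $B$.
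\end{Lem}

\begin{proof}
Put $B_0=B$. Let $B_{n+1}$ be the local ring of the blow-up of $\m_{B_n}$ at the center of the unique lift of $\Spec V$. These rings are $H$-stable. Define $C_n$ in the same way from the surjection $\widehat B\to\widehat V$, and let $\q$ be the kernel of this surjection. Since blowing up commutes with flat base change, $B_n\to C_n$ is flat and local with $\m_{B_n}C_n=\m_{C_n}$. So it suffices to show that some $C_n$ is regular.

By induction, $C_n$ is the localization of $\widehat B[\q/t^n]$ at $(t,\q/t^n)$. As $B$ is excellent and $B_{\ker\phi}$ is regular, $\widehat B_\q$ is regular, say of dimension $r$. It is the localization of $C_n$ at a non-maximal prime, so $\dim C_n\geq r+1$.

The $\widehat V$-module $\q/\q^2$ has rank $r$. Hence $\q$ has generators $y_1,\dots,y_r,z_1,\dots,z_s$ with $t^az_j\in\q^2$ for some $a$ and all $j$. For $n>a$ we get $z_j/t^n\in t^{n-a}(\q/t^n)^2\subset tC_n$. Then $\m_{C_n}$ is generated by the $r+1$ elements $t$ and $y_i/t^n$.
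\end{proof}

Let $G$ be the Galois group of a finite Galois extension of henselian discrete valuation fields, and let $P$ be its wild inertia subgroup. Assume that $|P|$ is invertible in $\Lambda$ and $\Lambda'$. For a virtual representation $M$ of $G$, put
$$\Sw(M)=\int_0^\infty\bigl(\rk M-\Gamma^{G^r_{\log}}(M)\bigr)\,dr,$$
where $G^r_{\log}$ is the logarithmic filtration of Abbes-Saito \cite[Section 3]{AS}. This is the classical Swan conductor if the residue field is perfect. The jumps of the filtration are rational, and $G^r_{\log}=P$ for small $r>0$. Hence
\begin{equation}\label{sw}
\Sw(M)=\sum_{j=1}^lc_j\bigl(\rk M-\Gamma^{Q_j}(M)\bigr),
\end{equation}
where the numbers $c_j\in\mathbb Q_{>0}$ and the subgroups $P=Q_1\supsetneq\dots\supsetneq Q_l\neq1$ depend only on the extension. The sum is empty if $P=1$.

\begin{Lem}[cf.\ Lemmas 1.2 and 1.3 in \cite{K1}]\label{triangular}
Let $M$ and $M'$ be virtual representations of $G$ over $\Lambda$ and $\Lambda'$.
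\begin{enumerate}[{\rm(i)}]
\item If $\Gamma^H(M)=\Gamma^H(M')$ for all cyclic $H\subset P$, then $\Sw(M)=\Sw(M')$.
\item Assume $P\neq1$. If $\Sw(M)=\Sw(M')$ and $\Gamma^H(M)=\Gamma^H(M')$ for all $H\subsetneq P$, then $\Gamma^P(M)=\Gamma^P(M')$.
\end{enumerate}
\end{Lem}

\begin{proof}
For a cyclic subgroup $H\subset P$, let $\tau(H)$ be the sum of the Brauer traces on $M$ of the generators of $H$. For every $Q\subset P$ we have $|Q|\cdot\Gamma^Q(M)=\sum_{H\subset Q}\tau(H)$. The equations with $Q$ cyclic determine the $\tau(H)$, and hence all $\Gamma^Q(M)$. Thus (i) follows from (\ref{sw}). So does (ii), because $c_1\neq0$.
\end{proof}

\section{Same wild ramification and branches}

\subsection{Same wild ramification}

\begin{Def}[Definition 2.2 in \cite{K1}]\label{svwr}
The complexes $\cF$ and $\cF'$ have the {\it same virtual wild ramification} over $S$ if $X$ has a finite partition into normal connected locally closed subschemes $X_i$ with normal compactifications $\overline{X}_i$ over $S$, such that the following holds. Both complexes are smooth on $X_i$, and $\Gamma^\sigma(\cF)=\Gamma^\sigma(\cF')$ for every geometric point $x$ of $\overline X_i$, of characteristic exponent $p$, and every pro-$p$ element $\sigma$ of $\pi_1(\overline X_{i,(x)}\times_{\overline X_i}X_i)$.
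\end{Def}

A {\it valued point} $\xi$ of $X$ consists of a valuation ring $\cO$ over $S$, with fraction field $F$, and an $S$-morphism $\Spec F\to X$. It has a center on every compactification of $X$. If $\cO$ is discrete, pulling back to its henselization defines $\Sw_\xi(\cF)$.

Let $W\to X$ be a $G$-torsor. A point of $W\times_X\Spec F$ and an extension of $\cO$ to its residue field define an inertia group $I_\xi\subset G$, well defined up to conjugacy. We call a subgroup of $G$ {\it wild} if it is a $p$-subgroup of some $I_\xi$, where $p$ is the residue characteristic exponent of $\xi$.

The following criterion goes back to Gabber (see \cite{V2}). We give the proof in the generality we need.

\begin{Prop}\label{criterion}
The complexes $\cF$ and $\cF'$ have the same virtual wild ramification over $S$ if and only if $\Gamma^\sigma(\cF)=\Gamma^\sigma(\cF')$ for every valued point and every $\sigma$ in the wild inertia subgroup of its absolute Galois group.
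\end{Prop}

If $\cF$ and $\cF'$ correspond to virtual representations $M$ and $M'$ of $G$, the condition says that $\Gamma^H(M)=\Gamma^H(M')$ for all wild cyclic subgroups $H$.

\begin{proof}
A valued point lying in $X_i$ gives a morphism $\Spec\cO^{sh}\to\overline X_{i,(x)}$, where $x$ is over its center. Elements of its wild inertia group map to pro-$p$ elements as in Definition \ref{svwr}. This proves the necessity.

For the sufficiency, by noetherian induction it is enough to find one nonempty open stratum. So let $X$ be normal and connected, and let both complexes be trivialized by a connected $G$-torsor with function field $L$. Let $Y$ run through the normal modifications of a compactification of $X$, and let $Y_L$ be the normalization of $Y$ in $L$. For $\sigma\in G\setminus\{1\}$ of order a power of a prime $p$, let $Z_\sigma(Y)$ be the locus $p=0$ in the fixed scheme of $\sigma$ on $Y_L$.

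Suppose that all $Z_\sigma(Y)$ are nonempty. Then their cofiltered limit is nonempty, by compactness of the constructible topology. The union of the local rings at a point of the limit is a normal local ring of $L$ dominating a valuation ring of $L^G$, hence a valuation ring. It is $\langle\sigma\rangle$-inertial of residue characteristic $p$, so $\langle\sigma\rangle$ is wild.

Consequently there is one $Y$ with $Z_\sigma(Y)=\emptyset$ whenever $\langle\sigma\rangle$ is not wild. It compactifies a dense open subscheme $U\subset X$. The image of $\pi_1(Y_{(x)}\times_YU)$ in $G$ is the inertia group at a point of $Y_L$ over $x$, so $U$ is a stratum as required.
\end{proof}

\begin{Lem}\label{generic}
Let $X$ be regular and connected, with compactification $\overline X$. Let $\xi$ be a valued point with center $z\in\overline X$, and let $H\subset I_\xi$. Then $H$ stabilizes a connected component of $W$ whose function field has an $H$-inertial valuation ring dominating $\cO_{\overline X,z}$.
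\end{Lem}

\begin{proof}
By the definition of $I_\xi$, there are a point $y\in W$ fixed by $H$ and an $H$-inertial valuation ring of $\kappa(y)$ centered at $z$. If $y$ is not a generic point, apply Lemma \ref{lift} to $\cO_{W,y}$.
\end{proof}

\subsection{Same conductors}

As in \cite{K1}, an $S$-{\it curve} is an open subscheme of a one-dimensional proper $S$-scheme. At a closed point $v$ of a regular curve, the Artin conductor $a_v$ is the generic rank minus the rank at $v$ plus the Swan conductor.

\begin{Def}[Definition 2.5 in \cite{K1}]\label{sc}
The complexes $\cF$ and $\cF'$ have {\it universally the same conductors} over $S$ if $a_v(j_!g^*\cF)=a_v(j_!g^*\cF')$ whenever $g:C\to X$ is an $S$-morphism from a regular $S$-curve, $j:C\to\overline C$ is its regular compactification, and $v\in\overline C$ is closed.
\end{Def}

\begin{Def}
A {\it branch} of $X$ is a valued point whose ring is $\cO_{Z,z}$, where $Z$ is a normal integral proper $S$-scheme and $z$ is a closed point with $\dim\cO_{Z,z}=1$. It is {\it embedded} if the function field of $Z$ equals the residue field of its image in $X$.
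\end{Def}

\begin{Lem}\label{E}
Assume {\rm(E)}. If $\cF$ and $\cF'$ have universally the same conductors over $S$, then they have the same rank at every point and the same Swan conductor along every branch.
\end{Lem}

\begin{proof}
Let $x$ be a closed point of a finite \'etale covering of a connected stratum on which both complexes become constant. The point $x$ is open in its closure in a compactification, so this closure has dimension $\leq1$. Its normalization, or $\mathbb P^1_x$ if it is a point, gives a regular $S$-curve mapping to $x$. After removing a closed point $v$ from this curve, $a_v$ is the rank on the stratum. Hence the ranks agree.

Let $(Z,z)$ define a branch, and let $T\ni t$ be the images of $Z\ni z$ in $S$. The dimension formula reads $1=\dim\cO_{T,t}+\trdeg(Z/T)$. So either $T=\{t\}$ and $Z$ is a curve over $\kappa(t)$, or $\dim T=1$ by (E) and $Z\to T$ is generically finite. In both cases $\dim Z=1$. Taking for $C$ a small dense open subscheme of $Z\setminus\{z\}$, we get $a_z=\rk+\Sw_z$, and the assertion follows.
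\end{proof}

\section{The main theorem}

\subsection{Statement of the main theorem}

\begin{Thm}\label{main}
Let $X$ be separated of finite type over an excellent noetherian scheme $S$. For constructible complexes $\cF$ and $\cF'$ on $X$, the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item They have the same virtual wild ramification over $S$.
\item They have the same rank at every point, and $\Sw_b(\cF)=\Sw_b(\cF')$ for every branch $b$ of $X$.
\end{enumerate}
If $S$ satisfies {\rm(E)}, these are also equivalent to:
\begin{enumerate}[{\rm(i)}]
\setcounter{enumi}{2}
\item They have universally the same conductors over $S$.
\end{enumerate}
\end{Thm}

In the next two theorems, $X$ is regular and connected, $\overline X$ is a compactification over $S$, and $W\to X$ is a $G$-torsor.

\begin{Thm}\label{embedded}
Assume $\dim\cO_{\overline X,z}\geq2$ for every closed point $z\in\overline X$. Let $n$ be the number of conjugacy classes of nontrivial wild cyclic subgroups of $G$. Every dense open subscheme of $X$ has embedded branches $b_1,\dots,b_n$ with the following property. Smooth complexes $\cF$ and $\cF'$ trivialized by $W$ have the same virtual wild ramification over $S$ if and only if
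$$\rk\cF=\rk\cF'\quad\text{and}\quad\Sw_{b_i}(\cF)=\Sw_{b_i}(\cF')\quad(1\leq i\leq n).$$
No family of fewer than $n$ branches, embedded or not, has this property.
\end{Thm}

Embedded branches do not suffice in dimension one. For example, on the affine line the Artin-Schreier sheaves of $x$ and $ax$, with $a\notin\mathbb F_p$, have equal Swan conductors, but their characters have different kernels on the wild inertia group at infinity.

\begin{Thm}\label{inertia}
Let $z\in\overline X$ be a closed point of characteristic exponent $p$ with $\dim\cO_{\overline X,z}\geq2$. For a subgroup $H\subset G$, the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $H$ is $p$-by-cyclic and is contained in an inertia group of a valued point of $X$ centered at $z$.
\item Every dense open subscheme $U\subset X$ has an embedded branch centered at $z$ with inertia group equal to $H$.
\end{enumerate}
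\end{Thm}

\subsection{Rank one case}

We first make the rank one part of an inertial valuation discrete. We use the following form of de Jong's theorem on Galois alterations.

\begin{Thm}[Theorem 5.13 and Corollary 5.15 in \cite{dJ}]\label{dJ}
Let $Z$ be an integral scheme, separated of finite type over a field or a complete discrete valuation ring, with function field $F$. Every finite Galois extension of $F$ is contained in a finite normal extension $N$ which is the function field of a regular integral scheme $Z'$, proper over $Z$, to which the action of $\Aut(N/F)$ extends.
\end{Thm}

\begin{Prop}\label{rank one}
Let $B$ be a noetherian local domain and $L$ a finite Galois extension of $\Frac B$ with group $H$. Let $\cO\subset\cO_1$ be valuation rings of $L$ such that $\cO$ is $H$-inertial and $\cO_1$ is of rank one and dominates $B$. Then there are valuation rings $\cO'\subset V$ of $L$ such that:
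\begin{enumerate}[{\rm(i)}]
\item $V$ is discrete and dominates $B$, and $\kappa(V)/\kappa(B)$ is finitely generated;
\item $\cO'$ is $H$-inertial and induces on $\kappa(B)$ the same valuation ring as $\cO$.
\end{enumerate}
\end{Prop}

\begin{proof}
{\it Step 1: completion.} Let $|\cdot|$ be an absolute value defining $\cO_1$. The group $H$ preserves $\cO_1$, the only rank one valuation ring containing $\cO$. Being finite, it preserves $|\cdot|$. The completion $\widehat L$ has the same residue field as $\cO_1$, so $\cO$ extends to an $H$-inertial valuation ring of $\widehat L$. Extend it further to a valuation ring $\cO_\Omega$ of an algebraic closure $\Omega$ of $\widehat L$; it is contained in the closed unit ball. Let $I$ be its inertia group in $\Aut(\Omega/\widehat L^H)$. Then $I$ acts by isometries, and it surjects onto $H$ by (V1).

The inclusion of $B$ extends by continuity to $\widehat B\to\widehat L^H$. The image $B'$ is a complete noetherian local domain with residue field $\kappa(B)$, and it is not a field. By Cohen's theorem, $B'$ is finite over a subring $A_0=C_0[[t_1,\dots,t_n]]$, where $C_0$ is a field or a complete discrete valuation ring with residue field $\kappa(B)$.

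Put $K_0=\Frac A_0$. Let $L'\subset\Omega$ be the normal closure of the finite extension $L\cdot\Frac B'$ of $K_0$, and let $L'_s$ be its maximal separable subextension. Both are stable under $I$. Write $L'_s$ as the splitting field of a monic separable polynomial $g\in A_0[T]$.

{\it Step 2: approximation.} Let $\n\subset C_0[t]=C_0[t_1,\dots,t_n]$ be the ideal generated by $\m_{C_0}$ and the $t_i$. Choose $\nu$ such that $|a|<|\mathrm{disc}(g)|^2$ for all $a\in\n^\nu A_0$. Choose a monic $h\in C_0[t][T]$ congruent to $g$ modulo $\n^\nu A_0$. Its discriminant $\delta$ satisfies $|\delta|=|\mathrm{disc}(g)|\neq0$.

Apply Theorem \ref{dJ} to $Z=\Spec C_0[t][\n^\nu/\delta^2]$ and the splitting field of $h$, and embed $N$ in $\Omega$. The absolute value has a center on $Z$, hence on $Z'$. Let $R\subset N$ be the local ring at this center. It is regular and $I$-stable, it contains the roots of $h$, and
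$$0\neq\n\subset\m_R,\qquad\n^\nu\subset\delta^2\m_R.$$
Moreover $\kappa(R)$ is finitely generated over $\kappa(B)$. By continuity we get $I$-equivariant homomorphisms
$$A_0\longrightarrow\widehat R\overset{\iota}{\longrightarrow}N\widehat L\subset\Omega$$
whose composite is the inclusion.

{\it Step 3: embedding of $L'_s$ in $\Frac\widehat R$.} Let $\alpha\in R$ be a root of $h$. Both $g(\alpha)$ and $g'(\alpha)-h'(\alpha)$ lie in $\delta^2\m_{\widehat R}$, and $h'(\alpha)$ divides $\delta$. Hence $g'(\alpha)$ divides $\delta$ in $\widehat R$. So $g(\alpha+\delta T)/(\delta g'(\alpha))$ is a polynomial over $\widehat R$ with constant term in $\m_{\widehat R}$ and linear coefficient $1$. By Hensel's lemma, $g$ has a root in $\alpha+\delta\m_{\widehat R}$. Different $\alpha$ give different roots, since their differences divide $\delta$. Thus $g$ splits in $\widehat R$.

The $A_0$-subalgebra of $\widehat R$ generated by the roots of $g$ is an $I$-stable domain, integral over $A_0$. The kernel of $\iota$ on it meets $A_0$ in zero, and is therefore zero. Inverting $\iota$ on this subalgebra, we obtain an $I$-equivariant $K_0$-embedding $L'_s\to\Frac\widehat R$.

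{\it Step 4: conclusion.} The ring $\cO_\Omega$ induces an $I$-inertial valuation ring on $\kappa(R)$. By (V1), the image of $I$ in $\Aut(N)$ is $p$-by-abelian, where $p$ is the residue characteristic exponent of $\cO$. Lemma \ref{lift} gives an $I$-inertial valuation ring of $\Frac\widehat R$ inside the ring of the order valuation. Restrict these two rings to $L'_s$, extend them to the purely inseparable extension $L'$, and restrict them to $L$. Call the results $\cO'\subset V$. Each operation preserves being $I$-inertial, so $\cO'$ is $H$-inertial.

On $K_0$, the order valuation is discrete and dominates $A_0$, and its residue field is finitely generated over $\kappa(B)$. The same then holds on the finite extension $L'$. There it dominates $B'$, which is local and finite over $A_0$, and hence $B$. This proves (i). By construction, the valuation ring induced by $\cO'$ on $\kappa(B)=\kappa(A_0)\subset\kappa(R)$ is the one induced by $\cO_\Omega$. This proves (ii).
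\end{proof}

\subsection{Existence of good divisor}

\begin{Prop}\label{divisor}
Let $A$ be an excellent local domain with fraction field $K$ and residue characteristic exponent $p$. Let $L/K$ be finitely generated and let $H\subset\Aut(L/K)$ be $p$-by-cyclic. If $L$ has an $H$-inertial valuation ring $\cO\neq L$ dominating $A$, then it has an $H$-inertial prime divisor over $A$.
\end{Prop}

\begin{proof}
We use induction on $\dim A+\trdeg(L/K)$. By Lemma \ref{weights}, it suffices to find an $H$-inertial regular local ring $R\neq L$ with fraction field $L$ which dominates $A$ and is essentially of finite type over $A$.

By (V2), $\cO$ has finite rank, so it lies in a valuation ring $\cO_1$ of rank one. Take a finitely generated $A$-subalgebra of $\cO\cap L^H$ with fraction field $L^H$, and apply Proposition \ref{rank one} to its localization at the center of $\cO_1$. We get $\cO'\subset V$, where $\cO'$ is $H$-inertial and still dominates $A$. The discrete valuation ring $V$ is $H$-stable, and $\kappa(V)$ is finitely generated over the residue field $\kappa(\p)$ at $\p=A\cap\m_V$.

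Choose an $H$-stable finitely generated $A$-subalgebra of $V$ with fraction field $L$ which contains a uniformizer and lifts of generators of $\kappa(V)$. Apply Lemma \ref{blowup} to its localization at the center of $V$. We get an $H$-stable regular local ring $R_1$ of $L$, essentially of finite type over $A$ and dominated by $V$, with $\kappa(R_1)=\kappa(V)$. If $\cO'=V$, we take $R=R_1$.

Otherwise $\cO'/\m_V$ is a nontrivial $H$-inertial valuation ring of $\kappa(V)$ dominating $A/\p$. By (V2) for $A_\p$ and $V$,
$$\dim A/\p+\trdeg(\kappa(V)/\kappa(\p))\leq\dim A+\trdeg(L/K)-1.$$
The induction hypothesis, applied to the image of $H$, gives an $H$-inertial prime divisor $\overline V$ of $\kappa(V)$ over $A/\p$. Let $D\subset R_1$ be its inverse image, and let $t\in D$ lift a uniformizer. Then $R_1=D[1/t]$. So $D$ has an $H$-stable finitely generated $A$-subalgebra which contains $t$ and lifts of generators of $\kappa(\overline V)$, and of which $R_1$ is a localization. Let $B$ be its localization at the inverse image of $\m_{\overline V}$. The localization of $B$ at the kernel of $B\to\overline V$ is $R_1$. Lemma \ref{blowup} applied to $B\to\overline V$ gives a regular local ring $R$ with $\kappa(R)=\kappa(\overline V)$, which is as required.
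\end{proof}

\subsection{Existence of good curve}

\begin{Prop}\label{curve}
In the situation of Theorem \ref{inertia}, let $H$ be $p$-by-cyclic and stabilize a connected component $W_0$ of $W$. Assume that the function field $L$ of $W_0$ has an $H$-inertial prime divisor over $A=\cO_{\overline X,z}$. Then condition {\rm(ii)} of Theorem \ref{inertia} holds.
\end{Prop}

\begin{proof}
Put $K=\Frac A$ and $d=\dim A$. Let $P$ be the Sylow $p$-subgroup of $H$, and put $m=[H:P]$ and $N=pm+1$. Let $P_1,\dots,P_r$ be the maximal subgroups of $P$, with $r=0$ if $P=1$. Fix a nonzero $s\in\m_A$.

{\it Step 1: equations along the divisor.} Let $V$ be the restriction of the prime divisor to $L^H$. It is a prime divisor over $A$; let $\pi$ be a uniformizer. It has a unique extension to $L$, and the residue extension is purely inseparable. Hence its integral closure in $L^P$ is $V[\varpi]$, where $\varpi$ is a root of an Eisenstein polynomial of degree $m$. Each extension $L^{P_i}/L^P$ has degree $p$. It is generated by a root $\theta_i$ of a monic $f_i\in V[\varpi][T]$ of degree $p$, of one of two types:
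\begin{enumerate}[(a)]
\item $f_i\equiv T^p\bmod\varpi$, and $f_i(0)/\varpi$ is a unit;
\item $f_i\equiv T^p-a_i\bmod\varpi$, where $a_i\in V$ is not a $p$-th power in $\kappa(V)$.
\end{enumerate}

Write $V$ as a localization of a finitely generated $A$-subalgebra $B$. After inverting an element of $B\cap V^\times$, we may assume the following.
\begin{itemize}
\item $\pi\in B$, $\pi B=\m_V\cap B$, and $s$ is a power of $\pi$ times a unit of $B$.
\item The non-leading coefficients of the minimal polynomial of $\varpi$ lie in $\pi B$, and its constant term lies in $\pi B^\times$.
\item $a_i\in B$, $f_i\in B[\varpi][T]$, and (a) or (b) holds over $B[\varpi]$.
\item The domains $B/\pi$ and, for type (b), $(B/\pi)[T]/(T^p-a_i)$ are regular.
\end{itemize}

The ring $B/\pi$ is of finite type over $\kappa(A)$ and of dimension $d-1\geq1$. So it has a closed point $w$ whose residue field has more than $r$ elements. The local ring $B_w$ is regular of dimension $d$; let $\m$ be its maximal ideal.

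For each $i$ of type (b) such that $a_i(w)$ is a $p$-th power, choose $c_i\in B$ with $a_i-c_i^p\in\m$. The regularity of $(B/\pi)[T]/(T^p-a_i)$ shows that $a_i-c_i^p$ is nonzero in $\m/(\m^2+\pi B_w)$. As $|\kappa(w)|>r$, some hyperplane of this vector space contains none of these elements. Thus we can choose regular parameters $\pi,t,y_3,\dots,y_d\in B$ of $B_w$ such that
\begin{equation}\label{direction}
a_i-c_i^p\notin(\pi,y_3,\dots,y_d)+\m^2
\end{equation}
for all these $i$.

{\it Step 2: an embedded branch.} Put $g=\pi-t^N$, and choose $\alpha\in B$ with $L^H=K(\alpha)$. The extension $L^H/K$ has finitely many proper intermediate fields, and each contains at most one of the elements $t^{N+1}/g+s^j\alpha$. Hence, for some $j\geq N$, the element $h=t^{N+1}+s^jg\alpha$ of $\m^{N+1}$ satisfies $L^H=K(g/h)$.

Choose a dense open subscheme $Y\subset\Spec B$ lying over $U$ on which $h$ is invertible, and on which the birational maps to $(W_0/H)\times_{\overline X}\Spec A$ and to $\Spec A[g/h]$ are open immersions.

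The elements $g-s^nh$, for $n\geq1$, are congruent to $\pi$ modulo $\m^2$, so they generate height one primes of $B_w$. These primes are distinct. Indeed, if two of them were equal, this prime would contain $s^nh$ and $g$, so that $s^nh\in(g)$. But in the domain $B_w/(g)$, both $s$ and $h$ are units times powers of $t\neq0$. Hence one of these primes, say $(g_2)$ with $g_2=g-s^nh$, belongs to $Y$.

In the same way, for $l=3,\dots,d$, the elements $y_l-t^e$ with $e\geq2$ generate distinct height one primes of $B_w/(g_2,\dots,g_{l-1})$. We choose one of them as $g_l$ so that $(g_2,\dots,g_l)$ belongs to $Y$.

The ring $R=B_w/(g_2,\dots,g_d)$ is a discrete valuation ring with uniformizer $t$. In it, $\pi$ has valuation $N$ and the $y_l$ have valuation $\geq2$. By (\ref{direction}), each $a_i-c_i^p$ has valuation $1$.

Let $\p\in U$ be the kernel of $A\to R$. By the choice of $Y$, the field $\Frac R$ is generated over $\kappa(\p)$ by the value of $g/h$, which is $s^n$. So $\Frac R=\kappa(\p)$. Since $\kappa(R)/\kappa(A)$ is finite, the dimension formula gives $\dim A/\p=1$. Therefore $R$ is a local ring of the normalization of $\overline{\{\p\}}\subset\overline X$ at a point over $z$. It is an embedded branch of $U$.

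{\it Step 3: its inertia group.} Let $F$ be the fraction field of $R^{sh}$. A point of the pull-back of the $H$-torsor $W_0\to W_0/H$ to $F$ gives a Galois extension $F'/F$. Its group $I\subset H$ is an inertia group of our branch. The functions $\varpi$ and $\theta_i$ are integral over $B$, so they have integral values in $F'$, which we denote by the same letters.

Let $F''$ be the fixed field of $I\cap P$. It has degree at most $m$ over $F$. It contains $\varpi$, whose valuation is $N/m$ times that of $t$. As $N$ is prime to $m$, the extension $F''/F$ has degree and ramification index $m$. In particular $I$ surjects onto $H/P$. The residue field of $F''$ is a separable closure of $\kappa(w)$, and its normalized valuation $v$ satisfies $v(t)=m$ and $v(\varpi)=N$.

Suppose $I\cap P\neq P$. Then $I\cap P\subset P_i$ for some $i$, so $\theta_i\in F''$. In type (a) this gives $p\,v(\theta_i)=N$, which is impossible. In type (b) it gives $\theta_i^p\equiv a_i\bmod\varpi$. Then $a_i(w)$ is a $p$-th power in a separable closure of $\kappa(w)$, hence in $\kappa(w)$, and $c_i$ is defined. Since $p\in\pi B$, we have
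$$(\theta_i-c_i)^p\equiv a_i-c_i^p\mod\varpi.$$
The right side has valuation $m<N$. So $p$ divides $m$, which is again impossible. Hence $I=H$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{inertia}]
The implication (ii)$\Rightarrow$(i) follows from (V1). For the converse, apply Lemma \ref{generic}, Proposition \ref{divisor} and Proposition \ref{curve} in turn.
\end{proof}

\begin{Lem}\label{test}
Let $X$ be regular and connected and $W\to X$ a $G$-torsor. Let $H_1,\dots,H_n$ represent the conjugacy classes of nontrivial wild cyclic subgroups.
\begin{enumerate}[{\rm(i)}]
\item Every dense open subscheme of $X$ has branches $b_i$ with $I_{b_i}=H_i$ and with residue characteristic dividing $|H_i|$. Under the assumption of Theorem \ref{embedded}, they can be taken to be embedded.
\item Two smooth complexes trivialized by $W$ with the same rank and the same Swan conductors along such $b_1,\dots,b_n$ have the same virtual wild ramification over $S$.
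\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $p$ be the prime dividing $|H_i|$. By Lemma \ref{generic}, the function field $L$ of a component of $W$ has an $H_i$-inertial valuation ring $\cO$ over $S$ of residue characteristic $p$. Composing with a valuation of $\kappa(\cO)$ preserves these properties, so we may assume that the center $z\in\overline X$ is closed. Since $H_i\neq1$, the valuation is nontrivial and $\dim\cO_{\overline X,z}\geq1$.

If this dimension is at least two, apply Theorem \ref{inertia}. If it is one, then $\cO\cap L^{H_i}$ is a local ring of the normalization of $\overline X$ in $L^{H_i}$. It is a branch with inertia group $H_i$.

(ii) Subgroups of wild groups are wild. By Lemma \ref{triangular} (ii) and induction on $|H|$, the two values of $\Gamma^H$ agree for every wild cyclic $H$. We conclude by Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{conj holds}]
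By Proposition \ref{criterion} and Lemma \ref{triangular} (i), condition (i) gives equal ranks, and equal Swan conductors at all discrete valued points. Hence it implies (ii) and (iii). Under (E), condition (iii) implies (ii) by Lemma \ref{E}. To deduce (i) from (ii), partition $X$ into regular connected strata on which both complexes are smooth, and apply Lemma \ref{test} to each stratum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedded}]
The first assertion follows from Lemma \ref{test} and Theorem \ref{main}.

Put $H_0=1$. The permutation characters of $G/H_0,\dots,G/H_n$ are linearly independent, as one sees by evaluating them at generators of the $H_i$. Their Gram matrix has entries
$$|H_i\backslash G/H_j|=\Gamma^{H_i}(\Lambda[G/H_j]),$$
so this matrix is invertible.

Suppose that fewer than $n$ branches are given. The rank and the Swan conductors of $\sum_je_j\Lambda[G/H_j]$ are then at most $n$ rational linear forms in $(e_0,\dots,e_n)$. By (\ref{sw}) they do not depend on the coefficient field. Choose a nonzero integer vector on which they vanish. Its positive part defines a sheaf $\cF$ over $\Lambda$ and its negative part a sheaf $\cF'$ over $\Lambda'$. These have equal ranks and equal conductors along the given branches. But some $\Gamma^{H_i}$ distinguishes them, so they do not have the same virtual wild ramification.
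\end{proof}

\section{The Euler-Poincar\'e characteristic}

This section is devoted to Theorem \ref{one curve}. Let $k$ be the base field. All complexes are smooth and trivialized by $W$. If $\rk\cF=\rk\cF'$ and $C\subset X$ is an integral curve, the Grothendieck-Ogg-Shafarevich formula gives
\begin{equation}\label{GOS}
\chi_c(C,\cF')-\chi_c(C,\cF)=\sum_b\bigl(\Sw_b(\cF)-\Sw_b(\cF')\bigr),
\end{equation}
where $b$ runs through the closed points of the smooth projective model of $C$. So the ``only if'' parts follow from Theorem \ref{main}, and the properties required of $C$ depend only on its generic point.

\begin{Lem}\label{surface}
It suffices to prove Theorem \ref{one curve} for surfaces.
\end{Lem}

\begin{proof}
Choose embedded branches $b_i$ as in Lemma \ref{test} in an affine open subscheme $U$, and let $x_i\in U$ be their generic points. It is enough to find a smooth connected locally closed surface containing the $x_i$. Indeed, the wild cyclic subgroups for this surface are then the same as for $X$, and Proposition \ref{criterion} applies.

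Suppose $\dim U\geq3$, and let $Z\subset U$ be the closure of the set of the $x_i$. Fix an affine embedding of $U$. For large $e$, the polynomials of degree $\leq e$ vanishing on $Z$ generate the ideal of $Z$ and define an immersion of $U\setminus Z$ into a projective space. By Bertini's theorem, a general one defines a hypersurface of $U$ which is smooth and irreducible outside $Z$. It is irreducible because $\dim Z\leq1$. It is regular at $x_i$ because its equation is not in $\m_{x_i}^2$. Replace $U$ by an affine neighborhood of the $x_i$ in the smooth locus of this hypersurface, and repeat.
\end{proof}

From now on $X$ is a surface. A {\it model} is a surface obtained from a fixed smooth projective compactification of $X$ by successively blowing up closed points.

We use the following consequence of \cite[Corollary 3.9]{Sa}. Let $D$ be an integral curve on a model $Y$. There are an integer $s_D(\cF)$ and a dense open subset of $\mathbb P(TY|_D)$, consisting of directions transversal to $D$, such that $\cF$ has Swan conductor $s_D(\cF)$ along every smooth curve germ with tangent direction in this subset. We call these directions {\it general}. Since $G$ has finitely many irreducible representations over $\Lambda$ and $\Lambda'$, we can take the subset to be independent of the complex. The integer $s_D(\cF)$ depends only on the valuation defined by $D$, and it vanishes if the generic point of $D$ lies over $X$.

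\begin{Lem}\label{branch to divisor}
Let $b$ be an embedded branch and $Y$ a model. There are a model $Y'\to Y$ and an exceptional curve $E\subset Y'$ over the center of $b$ such that $s_E=\Sw_b$ on all complexes trivialized by $W$.
\end{Lem}

\begin{proof}
After blowing up, $b$ is the germ $y=0$ in local coordinates $t,y$. For $u\in tk[[t]]$, the equation $y=u(t)$ defines a $k((t))$-point $\phi_u$, which tends to $\phi_0$ as $u$ tends to $0$. By Krasner's lemma there is an $e\geq1$ such that, for $u\in t^ek[[t]]$, the point $\phi_u$ lies over $X$ and the $G$-torsors $\phi_u^*W$ and $\phi_0^*W$ are isomorphic.

Blow up the center of $b$ another $e$ times. The last exceptional curve $E$ is given by $t=0$ in the chart $(t,y/t^e)$. Every germ transversal to $E$ in this chart has the form $y=u(t)$ with $u\in t^ek[[t]]$.
\end{proof}

For complexes $\cF$ and $\cF'$ of the same rank, define a divisor on each model by
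$$\Delta_Y=\sum_D\bigl(s_D(\cF)-s_D(\cF')\bigr)D.$$

\begin{Lem}\label{numerical}
If $\cF$ and $\cF'$ do not have the same virtual wild ramification, then there is a model such that $\Delta_Y$ is not numerically trivial for any model $Y$ dominating it.
\end{Lem}

\begin{proof}
For $f:Y'\to Y$ we have $f_*\Delta_{Y'}=\Delta_Y$, and $f_*$ preserves numerical triviality. So it suffices to exclude that all $\Delta_Y$ are numerically trivial. In that case $\Delta_{Y'}-f^*\Delta_Y$ is exceptional and numerically trivial. By negative definiteness, $\Delta_{Y'}=f^*\Delta_Y$ for every $f$.

By Theorem \ref{embedded} and Lemma \ref{branch to divisor}, some $\Delta_Y$ is nonzero. Take a closed point $z$ on exactly one component $D$ of its support. Theorem \ref{inertia}, applied with $H=1$ to a common dense open subscheme of $X$ and $Y$, gives an unramified embedded branch centered at $z$. By Lemma \ref{branch to divisor}, there is a curve $E\subset Y'$ over $z$ with coefficient $0$ in $\Delta_{Y'}$. But its coefficient in $f^*\Delta_Y$ is a positive multiple of that of $D$ in $\Delta_Y$. This is a contradiction.
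\end{proof}

\begin{proof}[Proof of Theorem \ref{one curve}]
By Lemma \ref{surface}, let $X$ be a surface. Up to isomorphism, there are finitely many pairs of sheaves of equal rank $\leq r$, trivialized by $W$, which do not have the same virtual wild ramification. By Lemma \ref{numerical}, we can choose a model $Y$ on which none of their divisors $\Delta_Y$ is numerically trivial. By Lemma \ref{branch to divisor}, we may assume that $Y$ contains curves $E_i$ with $s_{E_i}=\Sw_{b_i}$, where the $b_i$ are as in Theorem \ref{embedded}. Since the ample cone is open, there is a very ample $\mathcal L$ with $\mathcal L\cdot\Delta_Y\neq0$ for all these pairs.

Let $U$ be a common dense affine open subscheme of $X$ and $Y$, disjoint from the $E_i$. For a component $D$ of $Y\setminus U$, consider the pairs formed by a smooth point of $D$ and a member of $|\mathcal L|$ meeting $D$ transversally there. They form an irreducible variety of dimension $\dim|\mathcal L|$, which dominates $\mathbb P(TY|_D)$. Hence a general member $\overline C$ of $|\mathcal L|$ is smooth and connected, and meets $Y\setminus U$ only in general directions.

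Let $C$ be the closure of $\overline C\cap U$ in $X$. Since $\overline C$ meets every $E_i$, assertion (i) follows from Theorem \ref{embedded}. The right side of (\ref{GOS}) equals $\mathcal L\cdot\Delta_Y$, which gives (ii).
\end{proof}

\section{The hypotheses on the base scheme}\label{examples}

\begin{Ex}
Conjecture \ref{conj} can fail without (E). Fix a prime $p$ and an embedding of $K=\mathbb Q(x,y)$ in $\mathbb Q_p$. Put
$$V=K\cap\mathbb Z_p,\qquad R=\mathbb Q[x,y]_{(x,y)},\qquad A=V\cap R.$$
Then $A[1/p]=R$, $A/pA=\mathbb F_p$ and $A_{(p)}=V$. Every nonzero prime other than $pA$ contains an element $a\notin pA$, and $A/aA=R/aR$. So all primes are finitely generated and $A$ is noetherian. It has two maximal ideals, with local rings $V$ and $R$. Hence $S=\Spec A$ is excellent, with perfect residue fields at its closed points.

Let $X=\Spec R$. The only point of $X$ specializing to $pA$ is the generic point, whose closure has dimension two. So the compactification of any $S$-curve mapping to $X$ has residue characteristic zero everywhere. Thus the direct image of the constant sheaf under $X\otimes_{\mathbb Q}\mathbb Q(\mu_{p^2})\to X$ has universally the same conductors as a constant sheaf. Yet it is wildly ramified along the branch $V$. As $X$ is an $S$-surface, a condition such as (E) is also implicit in \cite[Theorem 3.2]{K1}.
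\end{Ex}

\begin{Ex}\label{ex exc}
Over a universally catenary noetherian local base, a covering can be wild at a valuation and unramified along every branch. We use the following case of a theorem of Charters-Loepp \cite[Section 3]{CL}. If $T$ is a complete noetherian local domain and $\q$ is a non-maximal prime meeting the prime subring in zero, then $T$ is the completion of a noetherian local domain $A$ with $A\cap\q=0$.

Take $T=\mathbb Z_2[[x,y]]/(x^2+y^2)$ and $\q=(x,y)$. The ring $A$ is universally catenary of dimension two, since $T$ is a domain of dimension two. Put $S=\Spec A$ and $X=\Spec A[1/2]$, and let $W\to X$ be obtained by adjoining $\sqrt{-1}$. It is wildly ramified at the valued point $A\to T/\q=\mathbb Z_2$.

On the other hand, let $\cO$ be a branch of $X$. By the dimension formula, $A\to\cO$ is not injective. So the kernel of $T\to\widehat\cO$ is a non-maximal prime different from $\q$, and it does not contain $y$. Then $x/y$ is a square root of $-1$ in $\Frac\widehat\cO$, and $W$ splits along the branch.
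\end{Ex}

\end{document}
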